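\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm d\mathbf x}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
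\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Serrin condition for compressible fluids]{A Ladyzhenskaya--Prodi--Serrin condition for compressible fluids without a bound on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous isentropic gas in three dimensions, with adiabatic exponent $\gamma>1$, arbitrary physical viscosities and possible vacuum. We prove that a strong solution cannot blow up as long as its velocity belongs to $L^r_tL^s_x$ with
\[
\frac{2\gamma}{r}+\frac{3(\gamma+1)}{s}\le\gamma-1,\qquad r<\infty .
\]
Nothing is assumed about the density or the divergence of the velocity. In the case of equality the condition is invariant under the scaling of the equations, and it becomes the Ladyzhenskaya--Prodi--Serrin condition as $\gamma\to\infty$. We also obtain a lower bound of Leray type for the blow-up rate of the velocity, and conditional regularity and uniqueness for weak solutions. The proof rests on an acceleration estimate which does not require bounded density.
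\end{abstract}

\maketitle

\section{Introduction}

Smooth flows of a viscous gas exist for a short time, and some of them later implode. It is therefore natural to ask which quantities must become large at a singularity. For incompressible fluids the classical answer is that the velocity does. For compressible fluids the known criteria of this kind carry a second hypothesis, which controls the density. We show that this hypothesis can be removed once the integrability of the velocity is matched to the scaling of the compressible system.

\subsection{The compressible Navier--Stokes problem}
The density $\rho\ge0$ and the velocity $\bv$ of the gas solve
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho\bv)=0&&\text{in }(0,T)\times\R^3,\\
&\partial_t(\rho\bv)+\Div(\rho\bv\otimes\bv)=\mu\Delta\bv+(\lambda+\mu)\nabla\Div\bv-\nabla p&&\text{in }(0,T)\times\R^3,\\
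&(\rho,\bv)(0)=(\rho_0,\bv_0),\qquad(\rho,\bv)\to(\bar\rho,0)\ \text{ as }|\bx|\to\infty .
\end{aligned}\right.
\end{equation}
Here $\bar\rho\ge0$ is a constant, and throughout the paper
\[
p=\rho^\gamma,\qquad\gamma>1,\qquad\mu>0,\qquad\lambda+\tfrac23\mu\ge0 .
\]

\subsection{The state of the art}
\textbf{Incompressible fluids:}
By the work of Prodi, Serrin and Ladyzhenskaya \cite{Pr,Se,La}, a Leray solution is regular and unique if
\begin{equation}\label{eq:LPS}
\bv\in L^r(0,T;L^s),\qquad\tfrac2r+\tfrac3s\le1,\qquad s>3 .
\end{equation}
The endpoint $s=3$ is treated in \cite{ESS}. Lower bounds for the growth of $\|\bv(t)\|_{L^s}$ at a singular time go back to Leray \cite{Le}.

\textbf{Isentropic compressible fluids:}
The closest earlier result is due to Huang, Li and Xin \cite{HLX}. They continue a strong solution of \eqref{eq:NS} if $\rho^{1/2}\bv$ satisfies \eqref{eq:LPS} and, in addition, $\rho\in L^\infty_{t,x}$ or $\Div\bv\in L^1_tL^\infty_x$. An $L^1_tL^\infty_x$-bound on the deformation tensor is also sufficient \cite{HLX0}, but it bounds the density directly through the continuity equation. Bounded density alone suffices if $\lambda<7\mu$ \cite{SWZ}, and even if $\lambda<29\mu/3$ \cite{WZ}. Criteria involving integral norms of $\rho$ and $\Div\bv$ are given in \cite{CY}. Lei and Xin \cite{LX} identified the scaling of \eqref{eq:NS} and excluded singularities with small $(T-t)\|\Div\bv(t)\|_{L^\infty}$.

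The extra hypothesis cannot simply be deleted from \cite{HLX} by asking for \eqref{eq:LPS} instead. The imploding solutions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} have velocity in $L^2_tL^\infty_x$.

\textbf{Heat-conducting fluids and coupled systems:}
For the Navier--Stokes--Fourier system, bounded density and temperature exclude blow-up \cite{FWZ}. For compressible fluids enclosed by a viscoelastic shell, Ngougoue Ngougoue and Mensah \cite{MN} and Breit and Ngougoue Ngougoue \cite{BN} prove conditional regularity. Their hypotheses contain a Serrin condition together with a control of the compression, which in \cite{BN} is $\Div\bv\in L^1_tL^\infty_x$. The same pairing appears in the recent Serrin-type criteria of \cite{LYZ}.

To our knowledge it has remained open whether any Lebesgue norm of the velocity, or even its boundedness, prevents blow-up for \eqref{eq:NS}. This is the question we answer.

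\subsection{Main results}
\textbf{Blow-up conditions:}
Theorem \ref{thm:main} states that a strong solution can be continued if $\bv\in L^r_tL^s_x$ with $r<\infty$ and
\[
\frac2r+\frac3s+\frac1\gamma\Big(1+\frac3s\Big)\le1 .
\]
In particular, the velocity is unbounded at every singularity. More precisely,
\[
\limsup_{t\uparrow T}\,(T-t)^{\frac{\gamma-1}{2\gamma}}\|\bv(t)\|_{L^\infty}\ge\eps_*(\gamma,\mu,\lambda)>0 .
\]
Corollary \ref{cor:weak} transfers the criterion to weak solutions.

\textbf{The acceleration estimate:}
We follow the scheme of \cite{BN}, see also \cite{BMSS,MN}. The Serrin condition is used to close an estimate for the material derivative of the velocity, higher regularity is deduced from it, and weak-strong uniqueness extends the conclusion to weak solutions. The underlying energy identities are due to Hoff \cite{Ho}, and the representation of the effective viscous flux as a material derivative plus a commutator is due to Lions \cite{Li}. Two new steps replace the bound on the density.
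\begin{itemize}
\item The condition on $\bv$ makes the scaled energy small on all small balls (Section \ref{sec:energy}). The reason is that a region of high pressure must expand, which a slow velocity field does not allow. The proof is an iteration over scales in the spirit of \cite{CKN}.
\item This smallness yields a space-time $L^4$-estimate for the effective viscous flux and the vorticity (Lemma \ref{lem:flux}). We integrate by parts along particle paths, at a length scale adapted to each level set. Choosing the scale by the level is an idea familiar from improved Sobolev inequalities \cite{He,Led}.
\end{itemize}

\section{Mathematical framework and main results}

\subsection{Scaling and notation}
We set
\[
\beta=\frac{2\gamma}{\gamma+1}\in(1,2),\qquad r_*=\frac{2\gamma}{\gamma-1},\qquad s_*=\frac{3(\gamma+1)}{\gamma-1}.
\]
These exponents satisfy $2<r_*<s_*<3r_*$ and
\begin{equation}\label{eq:exp}
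\frac1\beta+\frac1{r_*}=1,\qquad\frac1\gamma+\frac2{r_*}=1,\qquad\beta+\frac\beta\gamma=2,\qquad\frac3{s_*}=\beta-1=\frac1{r_*-1}.
\end{equation}
The two equations in \eqref{eq:NS} are invariant under translations and under
\begin{equation}\label{eq:scaling}
\rho^L(t,\bx)=L^{\beta/\gamma}\rho(L^\beta t,L\bx),\qquad\bv^L(t,\bx)=L^{\beta-1}\bv(L^\beta t,L\bx),
\end{equation}
cf.\ \cite{LX}. The energy density
\[
E=\tfrac12\rho|\bv|^2+\tfrac1{\gamma-1}p
\]
is then multiplied by $L^\beta$. The norm of $\bv$ in $L^r_tL^s_x$ is invariant exactly if $r_*/r+s_*/s=1$.

We write $\|\cdot\|_k$ for the norm of $L^k(\R^3)$, $\cM$ for the maximal operator, and $\dot f=\partial_tf+\bv\cdot\nabla f$. Constants $c$ depend only on $\gamma,\mu,\lambda$ and on indicated parameters. Constants $C$ may also depend on the solution, on $T$ and on the quantities in our hypotheses, but never on the time $t<T$.

With $\nu=2\mu+\lambda$ and $\bar p=\bar\rho^\gamma$ we put
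\[
Q=p-\bar p,\qquad\fF=\nu\Div\bv-Q,\qquad\bG=(\fF,\mu\curl\bv).
\]
Thus $\fF$ is the effective viscous flux. The momentum equation reads $\rho\dot\bv=\nabla\fF-\mu\curl\curl\bv$. Writing $\mathsf D=(\Div,\curl)$, we obtain
\begin{equation}\label{eq:G}
\Delta\bG=\mathsf D(\rho\dot\bv)=\mathsf D\big(\partial_t(\rho\bv)+\Div(\rho\bv\otimes\bv)\big).
\end{equation}
For $2\le k\le6$ the Calder\'on--Zygmund inequality gives
\begin{equation}\label{eq:CZ}
\|\nabla\bv\|_k\le c\big(\|\bG\|_k+\|Q\|_k\big),\qquad\|\nabla\bG\|_k\le c\|\rho\dot\bv\|_k .
\end{equation}

Fix a radial $\chi\in C_c^\infty(B_1)$, positive on $\overline{B_{1/2}}$, such that $\varphi=\chi^2$ has integral one. Then $|\nabla\varphi|^2\le c\varphi$. Let $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$, let $\Phi=-(4\pi|\bx|)^{-1}$, and let $N_\ell=\Phi-\Phi*\varphi_\ell$. By Newton's theorem $N_\ell$ is supported in $\overline{B_\ell}$, and
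\begin{equation}\label{eq:N}
N_\ell*\Delta f=f-f*\varphi_\ell,\qquad|\nabla N_\ell|\le c\sum_{j\ge0}(2^{-j}\ell)^{-2}\mathbf 1_{B_{2^{-j}\ell}} .
\end{equation}
Finally, we measure the concentration of energy by
\[
e_\ell(t)=\sup_{\bx\in\R^3}\,(E(t)*\varphi_\ell)(\bx).
\]
By covering, $\int_{B_{2\ell}(\bx)}E(t)\le c\,\ell^3e_\ell(t)$ for all $\bx$.

\subsection{Local strong solutions}
Let $q\in(3,6]$. We assume that
\begin{equation}\label{eq:data}
\begin{gathered}
\rho_0\ge0,\qquad\rho_0-\bar\rho\in W^{1,2}\cap W^{1,q},\qquad\bv_0\in L^6,\qquad\nabla\bv_0\in W^{1,2},\\
\mu\Delta\bv_0+(\lambda+\mu)\nabla\Div\bv_0-\nabla\rho_0^\gamma=\rho_0^{1/2}\mathbf g\quad\text{for some }\mathbf g\in L^2,
\end{gathered}
\end{equation}
and that the energy is finite:
\begin{equation}\label{eq:finite}
\rho_0^{1/2}\bv_0\in L^2,\qquad\rho_0\in L^1\ \text{ if }\bar\rho=0 .
\end{equation}
A \emph{strong solution on $[0,T)$} satisfies \eqref{eq:NS} almost everywhere and, on every compact subinterval of $[0,T)$,
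\begin{gather*}
\rho-\bar\rho\in C_t(W^{1,2}\cap W^{1,q}),\qquad\bv\in C_tL^6,\qquad\nabla\bv\in C_tW^{1,2}\cap L^2_tW^{1,q},\\
\rho^{1/2}\partial_t\bv\in L^\infty_tL^2,\qquad\partial_t\bv\in L^2_tL^6,\qquad\nabla\partial_t\bv\in L^2_tL^2 .
\end{gather*}
We use the following result of Cho, Choe and Kim \cite{CCK,CK}.

\begin{proposition}\label{prop:local}
Under \eqref{eq:data} there is a unique strong solution on some interval $[0,T_0)$. For fixed $\gamma,\mu,\lambda,\bar\rho,q$, the time $T_0$ is bounded from below in terms of an upper bound for
\[
\|\rho_0-\bar\rho\|_{W^{1,2}\cap W^{1,q}}+\|\nabla\bv_0\|_{W^{1,2}}+\|\mathbf g\|_2 .
\]
\end{proposition}

Let $\mathcal H(\rho)=\frac1{\gamma-1}\big(\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big)$. By \eqref{eq:finite}, the energy balance gives
\begin{equation}\label{eq:energy}
\sup_{t<T}\int_{\R^3}\big(\rho|\bv|^2+\mathcal H(\rho)\big)\dx+\int_0^T\|\nabla\bv\|_2^2\dt\le C .
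\end{equation}
In particular, $e_\ell(t)\le C\ell^{-3}$ for $\ell\le1$.

\subsection{Blow-up conditions}
Let $T<\infty$. We consider three alternative conditions. The constant $\eps_*$ in the last one is provided by Theorem \ref{thm:main}.
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} (\textbf{Serrin-type condition.}) We have $\bv\in L^r(0,T;L^s)$ for some $r<\infty$ and $s\le\infty$ with
\[
\frac{2\gamma}r+\frac{3(\gamma+1)}s\le\gamma-1,\qquad\text{that is,}\qquad\frac{r_*}r+\frac{s_*}s\le1 .
\]
\item\label{A2} (\textbf{Endpoint condition.}) We have $\bv\in C([0,T];L^{s_*})$.
\item\label{A3} (\textbf{Leray-type condition.}) For some $s\in[s_*,\infty]$ and $r\in[r_*,\infty]$ with $r_*/r+s_*/s=1$,
\[
\limsup_{t\uparrow T}\,(T-t)^{1/r}\|\bv(t)\|_s<\eps_* .
\]
\end{enumerate}

All three will be reduced to one scale-invariant hypothesis. We say that $(\mathrm S_\eps)$ holds if there are $\tau_0\in(0,T)$ and a function $m\in L^{r_*}_{\rm loc}([0,T))$ with $m\ge1$ such that
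\begin{equation}\tag{$\mathrm S_\eps$}
\begin{aligned}
\big\|(|\bv(t)|-m(t))_+\big\|_{s_*}&\le\eps&&\text{for a.e. }t\in(0,T),\\
\int_Jm^2\dt&\le\eps^2|J|^{1/\gamma}&&\text{for all intervals }J\subset(T-\tau_0,T).
\end{aligned}
\end{equation}
The acceleration energy and its dissipation are
\[
\cN=\int_{\R^3}\big(\rho|\dot\bv|^2+|\nabla\bv|^3+|Q|^3\big)\dx,\qquad\cD=\int_{\R^3}\big(|\nabla\dot\bv|^2+|\nabla\bv|^4+|Q|^4\big)\dx .
\]

\begin{theorem}\label{thm:acc}
There are $\eps_0,c_0>0$, depending only on $\gamma,\mu,\lambda$, with the following property. Let $(\rho,\bv)$ be a strong solution on $[0,T)$ with data \eqref{eq:data}--\eqref{eq:finite}, and assume $(\mathrm S_{\eps_0})$. Then for a.e.\ $t<T$
\begin{equation}\label{eq:acc}
\cN(t)+\int_0^t\cD\dt'\le C\exp\Big(c_0\int_0^tm^{r_*}\dt'\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
There is $\eps_*=\eps_*(\gamma,\mu,\lambda)>0$ with the following property. Let $(\rho,\bv)$ be a strong solution on $[0,T)$ with data \eqref{eq:data}--\eqref{eq:finite}. If one of the conditions \ref{A1}, \ref{A2}, \ref{A3} holds, then $\rho$ is bounded on $[0,T)\times\R^3$ and $(\rho,\bv)$ extends to a strong solution beyond $T$.
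\end{theorem}

\begin{remark}
(a) The theorem can be compared with the known implosions. For $\frac53<\gamma<1+\frac2{\sqrt3}$ outside an exceptional set, the solutions of \cite{MRRS} satisfy $\|\bv(t)\|_\infty\simeq(T-t)^{-\alpha}$, with $\alpha$ arbitrarily close to
\[
\frac{(3-\sqrt3)(\gamma-1)}{3\gamma-1}<\frac12 .
\]
This number exceeds $1/r_*$, and the gap tends to zero as $\gamma\uparrow1+\frac2{\sqrt3}$. So \eqref{eq:LPS} does not suffice, and our exponent is asymptotically optimal in this limit. We do not claim optimality for each fixed $\gamma$.

(b) We do not treat $\gamma=1$, domains with boundary, or velocities which are large in $L^\infty_tL^{s_*}_x$.
\end{remark}

\subsection{Weak-strong uniqueness and conditional regularity}
Let $\gamma>\frac32$, $\bar\rho>0$, $\inf\rho_0>0$ and $q=6$. On compact time intervals, the strong solution then has density bounded from above and below, and $\nabla\rho,\nabla^2\bv\in L^2_t(L^2\cap L^6)$. By \cite{FJN,FNS}, every finite-energy weak solution with the same data coincides with the strong solution as long as the latter exists. This gives the following.

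\begin{corollary}\label{cor:weak}
Let $\gamma>\frac32$ and $\bar\rho>0$. Let the data satisfy \eqref{eq:data}--\eqref{eq:finite} with $q=6$ and $\inf\rho_0>0$. If a finite-energy weak solution on $(0,T)$, in the sense of \cite{FJN}, satisfies \ref{A1}, then it is a strong solution on $[0,T]$. It is the only finite-energy weak solution with these data.
\end{corollary}

\begin{proof}
Let $T_*$ be the maximal existence time of the strong solution. If $T_*\le T$, the two solutions agree on $(0,T_*)$. Then the strong one satisfies \ref{A1} there, which contradicts Theorem \ref{thm:main}. Hence $T_*>T$, and weak-strong uniqueness gives both claims.
\end{proof}

\section{Non-concentration of the energy}\label{sec:energy}

In this section we prove that $\ell^\beta e_\ell$ is small for small $\ell$, uniformly up to time $T$. The energy inequality only gives the large bound $C\ell^{\beta-3}$. We therefore need a decay estimate which is linear in the energy, whatever its size. We fix
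\[
\sigma=\frac{2(\gamma-1)}{3\gamma}\in\Big(0,\frac23\Big),\qquad\theta=4^{-1/\sigma}.
\]

\subsection{The estimate at unit scale}

\begin{lemma}\label{lem:step}
For each $\delta\in(0,1)$ there is $\eps=\eps(\delta,\gamma,\mu,\lambda)\in(0,\delta]$ with the following property. Let $(\rho,\bv)$ be a strong solution on $[-1,0]$. Suppose that $|\bv(t,\bx)|\le m(t)+b(t,\bx)$ with $m,b\ge0$ and
\[
\int_{-1}^0m^2\dt\le\eps^2,\qquad\|b(t)\|_{s_*}\le\eps\quad\text{for a.e. }t .
\]
Suppose further that, for some $A\ge0$,
\[
e_\ell(t)\le\mathsf B(\ell):=A\ell^{-\sigma}+\delta\ell^{-\beta}\qquad\text{for all }\ell\le1,\ t\in[-1,0].
\]
Then $e_\theta(0)\le\frac12\mathsf B(\theta)$.
\end{lemma}

\begin{proof}
Put
\[
M=A+\delta,\qquad\widehat M=1+M\le\frac{2M}\delta,\qquad\tau=\widehat M^{-\sigma},\qquad J=(-\tau,0).
\]
Since $\mathsf B(\theta)\ge\theta^{-\sigma}M=4M$, it suffices to show that $e_\theta(0)\le2M$. Let $w=m+\eps$. For every ball $B$ of radius at most $2$ we have
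\begin{equation}\label{eq:w}
\|\bv(t)\|_{L^{r_*}(B)}\le c\,w(t),\qquad\int_Jw^2\dt\le4\eps^2,\qquad\int_Jw\dt\le2\eps\tau^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 1: The energy flux.}
Consider the finite quantities
\[
X=\sup_{\bx}\int_J\int_{B_1(\bx)}\big(E|\bv|+|\bv|^2\big),\qquad Y=\sup_{\bx}\int_J\int_{B_2(\bx)}|\nabla\bv|^2 .
\]
The local energy balance is
\[
\partial_tE+\Div\big((E+p)\bv\big)+\mu|\nabla\bv|^2+(\lambda+\mu)|\Div\bv|^2=\Div\Big(\tfrac\mu2\nabla|\bv|^2+(\lambda+\mu)\bv\Div\bv\Big).
\]
We convolve it with $\varphi_\ell$, where $\ell\in\{\theta,1\}$. Using $|\nabla\varphi|^2\le c\varphi$ and Young's inequality, we obtain for $t\in\overline J$
\begin{equation}\label{eq:locen}
E(0)*\varphi_\ell+\frac\mu2\int_t^0|\nabla\bv|^2*\varphi_\ell\dt'\le E(t)*\varphi_\ell+cX .
\end{equation}
The case $\ell=1$ gives $Y\le c(M+X)$.

Let $\kappa=\kappa_0\widehat M^{-1/\beta}$, with $\kappa_0\in(0,1)$ to be chosen. Since $\sigma<1<\beta<2$,
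\begin{equation}\label{eq:kappa}
\tau\mathsf B(\kappa)\le2\kappa_0^{-\beta}\widehat M,\qquad\tau\kappa^2\mathsf B(\kappa)\le2\kappa_0^{2-\beta}.
\end{equation}
By \eqref{eq:N} we have $|\bv|\le m+b*\varphi_\kappa+|\nabla N_\kappa|*|\nabla\bv|$. We integrate this against $E$ over a unit ball $B_1=B_1(\bx)$ and move the convolutions onto $E$. This gives
\[
\int_{B_1}E|\bv|\le cMm+c\,\eps\,\mathsf B(\kappa)+\|\nabla\bv\|_{L^2(B_2)}\big\||\nabla N_\kappa|*(E\mathbf 1_{B_1})\big\|_2 .
\]
Let $\kappa_j=2^{-j}\kappa$. The function $\kappa_j^{-2}\mathbf 1_{B_{\kappa_j}}*(E\mathbf 1_{B_1})$ is bounded by $c\kappa_jM$ in $L^1$ and by $c\kappa_j\mathsf B(\kappa_j)$ in $L^\infty$. Also $\kappa_j^2\mathsf B(\kappa_j)\le2^{-j(2-\beta)}\kappa^2\mathsf B(\kappa)$. Summing over $j$ in \eqref{eq:N}, we find
\[
\big\||\nabla N_\kappa|*(E\mathbf 1_{B_1})\big\|_2\le c\big(M\kappa^2\mathsf B(\kappa)\big)^{1/2}.
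\]
We now integrate over $J$ and use \eqref{eq:w} and \eqref{eq:kappa}:
\[
X\le c\,\eps\kappa_0^{-\beta}\widehat M+c\kappa_0^{1-\beta/2}(MY)^{1/2}.
\]
Since $(MY)^{1/2}\le c(M+X)$, for all sufficiently small $\kappa_0$ it follows that
\begin{equation}\label{eq:X}
X\le c\,\eps\kappa_0^{-\beta}\widehat M+c\kappa_0^{1-\beta/2}M .
\end{equation}

\medskip\noindent\textbf{Step 2: The mean pressure.}
The kernel $K=N_1-N_\theta$ is smooth and supported in $B_1$, and $\Delta K=\varphi_\theta-\varphi_1$. Convolving the first component of \eqref{eq:G} with $K$, we get
\[
p*\varphi_\theta=p*\varphi_1+\nu\Div\bv*(\varphi_\theta-\varphi_1)-\partial_t\big(\partial_iK*\rho v_i\big)-\partial_i\partial_jK*(\rho v_iv_j).
\]
On a unit ball, H\"older's inequality and \eqref{eq:exp} yield
\[
\int_{B_1}\rho|\bv|\le cM^{1/\gamma}w,\qquad\int_{B_1}\rho|\bv|^2\le cM^{1/\gamma}w^2 .
\]
Choose $0\le\zeta\in C_c^\infty(J)$ with $\int\zeta=1$, $\zeta\le c/\tau$ and $|\zeta'|\le c/\tau^2$. We test the pressure identity with $\zeta/(\gamma-1)$ and add the kinetic energy. By \eqref{eq:w}, at every point of $\R^3$,
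\begin{equation}\label{eq:mean}
\int_J\zeta\,E*\varphi_\theta\dt\le M+c\,\eps\big(\tau^{-1/2}+M^{1/\gamma}\tau^{-3/2}\big)\le M+c\,\eps\widehat M .
\end{equation}
In the last inequality we used $\frac1\gamma+\frac{3\sigma}2=1$.

\medskip\noindent\textbf{Step 3: Conclusion.}
We multiply \eqref{eq:locen} for $\ell=\theta$ by $\zeta(t)$ and integrate. With \eqref{eq:X} and \eqref{eq:mean} we obtain
\[
e_\theta(0)\le M\big(1+c\kappa_0^{1-\beta/2}+c\,\eps\kappa_0^{-\beta}\delta^{-1}\big).
\]
The bracket is at most $2$ if first $\kappa_0$ and then $\eps$ are chosen small.
\end{proof}

\subsection{Iteration over the scales}

\begin{proposition}\label{prop:morrey}
Let $\delta\in(0,1)$, and let $\eps$ be as in Lemma \ref{lem:step}. Let $(\rho,\bv)$ be a strong solution on $[0,T)$ with data \eqref{eq:data}--\eqref{eq:finite} which satisfies $(\mathrm S_\eps)$. Then there is $\ell_1\in(0,1]$ such that
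\begin{equation}\label{eq:morrey}
e_\ell(t)\le2\delta\ell^{-\beta}\qquad\text{for all }\ell\le\ell_1,\ t\in[0,T).
\end{equation}
\end{proposition}

\begin{proof}
Let $t_0=T-\tau_0/2$, and choose $\ell_0\le1$ with $\ell_0^\beta\le\tau_0/2$. For $t_1<T$, let $K\ge0$ be the least number such that
\[
e_\ell(t)\le K\ell^{-\sigma}+\delta\ell^{-\beta}\qquad\text{for all }\ell\le1,\ t\le t_1 .
\]
It is finite because $E$ is bounded on $[0,t_1]\times\R^3$. If $t\le t_0$ or $\ell\ge\theta\ell_0$, then $e_\ell(t)\le C$ with $C$ independent of $t_1$. This follows from the boundedness of $E$ on $[0,t_0]$ and from \eqref{eq:energy}, respectively.

In the remaining case, put $L=\ell/\theta\le\ell_0$. We shift $t$ to the origin and rescale by \eqref{eq:scaling}. By \eqref{eq:exp}, both bounds in $(\mathrm S_\eps)$ are invariant. So Lemma \ref{lem:step} applies, with $b$ the rescaling of $(|\bv|-m)_+$ and with $A=KL^{\beta-\sigma}$. Scaling back, we obtain
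\[
e_\ell(t)\le\tfrac12\big(K\ell^{-\sigma}+\delta\ell^{-\beta}\big).
\]
Hence $K\le\max\{C,K/2\}$, and so $K\le C$ uniformly in $t_1$. As $\sigma<\beta$, this implies \eqref{eq:morrey}.
\end{proof}

\section{Conditional regularity}

\subsection{The acceleration estimate}
Throughout this subsection, $(\rho,\bv)$ is a strong solution on $[0,T)$ with data \eqref{eq:data}--\eqref{eq:finite}. We use the identities
\begin{equation}\label{eq:dot}
(\nabla\bv)^{\displaystyle\cdot}=\nabla\dot\bv-\nabla\bv\nabla\bv,\qquad\dot Q=-\gamma p\Div\bv .
\end{equation}
The first lemma is a form of Hoff's estimate \cite{Ho}. It needs no hypothesis on the velocity.

\begin{lemma}\label{lem:hoff}
For a.e.\ $t<T$,
\[
\cN(t)+\int_0^t\cD\dt'\le C+c\int_0^t\|\bG\|_4^4\dt'+C\int_0^t\cN\dt' .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dot} and $p=Q+\bar p$,
\[
\ddt\|Q\|_3^3+(3\gamma-1)\int|Q|^3\Div\bv\dx=-3\gamma\bar p\int|Q|Q\Div\bv\dx\le C\cN .
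\]
Since $\nu\Div\bv=Q+\fF$ and $Q\ge-\bar p$, we have
\[
\nu|Q|^3\Div\bv\ge|Q|^4-2\bar p|Q|^3-|Q|^3|\fF| .
\]
Young's inequality and \eqref{eq:CZ} therefore give
\begin{equation}\label{eq:Q}
\|Q(t)\|_3^3+\int_0^t\big(\|Q\|_4^4+\|\nabla\bv\|_4^4\big)\dt'\le C+c\int_0^t\|\bG\|_4^4\dt'+C\int_0^t\cN\dt' .
\end{equation}

Next, write $\rho\dot\bv=\Div\mathbb T$ with $\mathbb T=\mu\nabla\bv+((\lambda+\mu)\Div\bv-p)\mathbb I$. Applying $\partial_t+\Div(\,\cdot\otimes\bv)$ and using \eqref{eq:dot}, we find
\begin{align*}
\partial_t(\rho\dot\bv)+\Div(\rho\dot\bv\otimes\bv)&=\Div\big(\dot{\mathbb T}+\mathbb T\Div\bv-\mathbb T(\nabla\bv)^\intercal\big)\\
&=\mu\Delta\dot\bv+(\lambda+\mu)\nabla\Div\dot\bv+\Div\mathbb K,
\end{align*}
where $|\mathbb K|\le c(|\nabla\bv|^2+p|\nabla\bv|)$. We test with $\dot\bv$, which is admissible for strong solutions by the usual regularisation, cf.\ \cite{CCK,HLX}. This yields
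\[
\ddt\int\rho|\dot\bv|^2\dx+\mu\|\nabla\dot\bv\|_2^2\le c\big(\|\nabla\bv\|_4^4+\|Q\|_4^4\big)+C\|\nabla\bv\|_2^2 .
\]
Finally, \eqref{eq:dot} gives
\[
\ddt\|\nabla\bv\|_3^3\le\frac\mu2\|\nabla\dot\bv\|_2^2+c\|\nabla\bv\|_4^4 .
\]
We add the last two inequalities, integrate in time, and use \eqref{eq:Q} and \eqref{eq:energy}.
\end{proof}

It remains to estimate $\bG$ in $L^4$, linearly in $\cN$ and $\cD$.

\begin{lemma}\label{lem:flux}
There is $\delta_0=\delta_0(\gamma,\mu,\lambda)\in(0,1)$ with the following property. Let $\eps\le\delta\le\delta_0$, and assume $(\mathrm S_\eps)$ and \eqref{eq:morrey}. Then for a.e.\ $t<T$
\[
\int_0^t\|\bG\|_4^4\dt'\le C+c\,\delta^{1/2}\Big(\cN(t)+\int_0^t\cD\dt'\Big)+\int_0^t\big(C+c(\delta)m^{r_*}\big)\cN\dt' .
\]
\end{lemma}

\begin{proof}
Let $\Lambda_0=\max\{\ell_1^{-\beta},8\bar p\}$. To each level $\Lambda\ge\Lambda_0$ we assign the length $\ell=\Lambda^{-1/\beta}\le\ell_1$. Convolving \eqref{eq:G} with $N_\ell$, we obtain
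\begin{equation}\label{eq:split}
\bG=\bG*\varphi_\ell+\dot\Psi_\ell+\cC_\ell,
\end{equation}
where
\[
\Psi_\ell=\mathsf D(N_\ell*\rho\bv),\qquad\cC_\ell=\mathsf D\Div\big(N_\ell*(\rho\bv\otimes\bv)\big)-\bv\cdot\nabla\Psi_\ell .
\]

\medskip\noindent\textbf{Step 1: Pointwise bounds.}
By $(\mathrm S_\eps)$, \eqref{eq:exp} and \eqref{eq:morrey},
\[
|\bG*\varphi_\ell|\le c\,\ell^{-4}\int_{B_\ell(\bx)}|\bv|+c\,e_\ell+\bar p\le c\,m\Lambda^{1/\beta}+c\,\delta\Lambda+\frac\Lambda8 .
\]
The exponents $\beta$ and $r_*$ are conjugate. Thus, for $\delta_0$ small,
\begin{equation}\label{eq:low}
|\bG*\varphi_\ell|\le\frac\Lambda2+c\,m^{r_*}.
\end{equation}

For $\kappa\le\ell$, H\"older's inequality and \eqref{eq:morrey} give
\[
\kappa^{-2}\int_{B_\kappa(\bx)}\rho|\bv|\le c\,\kappa\,e_\kappa^{1/2}\big(\cM p(\bx)\big)^{\frac1{2\gamma}}\le c\,\delta^{1/2}\big(\kappa^\beta\cM p(\bx)\big)^{\frac1{2\gamma}}.
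\]
We sum over $\kappa=2^{-j}\ell$ as in \eqref{eq:N} and use $\cM p\le\Lambda+\cM Q$. This gives
\begin{equation}\label{eq:psi}
|\Psi_\ell|\le c\,\delta^{1/2}\Big(1+\frac{\cM Q}\Lambda\Big).
\end{equation}

Let $\mathcal R=\nabla^2\Delta^{-1}$ and $\mathcal Tf=\cM(\mathcal Rf)$. The operator $\mathcal T$ is sublinear and bounded on $L^k$ for $1<k<\infty$. Since $\nabla^2(N_\ell*f)=\mathcal Rf-\varphi_\ell*\mathcal Rf$, we have, uniformly in $\ell$,
\begin{equation}\label{eq:comm}
|\cC_\ell|\le c\,\cC,\qquad\cC:=\mathcal T(\rho\bv\otimes\bv)+|\bv|\,\mathcal T(\rho\bv).
\end{equation}

\medskip\noindent\textbf{Step 2: Integration by parts on the level sets.}
Let $h:[0,\infty)\to[0,1]$ be smooth, with $h=0$ on $[0,1]$ and $h=1$ on $[2,\infty)$. Put $\bH(\mathbf z)=h(|\mathbf z|)\mathbf z/|\mathbf z|$ for $\mathbf z\in\R^4$. Both $\Psi_\ell$ and $\bG$ belong to $W^{1,2}((0,t)\times\R^3)$, so
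\[
\ddt\int\Psi_\ell\cdot\bH\dx=\int\Big(\dot\Psi_\ell\cdot\bH+\Lambda^{-1}\Psi_\ell\cdot(\nabla\bH)\dot\bG+\Psi_\ell\cdot\bH\,\Div\bv\Big)\dx .
\]
Here $\bH$ and $\nabla\bH$ are evaluated at $\bG/\Lambda$. They are bounded and vanish where $|\bG|\le\Lambda$.

We multiply \eqref{eq:split} by $\bH(\bG/\Lambda)$ and integrate. The term $\Lambda/2$ in \eqref{eq:low} is absorbed by the left-hand side, and we arrive at
\begin{align*}
\frac12\int_0^t\!\!\int_{\{|\bG|\ge2\Lambda\}}|\bG|&\le\sum_{t'\in\{0,t\}}\int_{\{|\bG(t')|>\Lambda\}}|\Psi_\ell(t')|\\
&\quad+c\int_0^t\!\!\int_{\{|\bG|>\Lambda\}}\Big(m^{r_*}+\cC+|\Psi_\ell|\big(\Lambda^{-1}|\dot\bG|+|\nabla\bv|\big)\Big).
\end{align*}
Now we multiply by $\Lambda^2$ and integrate over $\Lambda\in(\Lambda_0,\infty)$. On the left we use
\[
|\bG|^4\le48\int_{\Lambda_0}^\infty\Lambda^2|\bG|\mathbf 1_{\{|\bG|\ge2\Lambda\}}\,\mathrm d\Lambda+4\Lambda_0|\bG|^3 .
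\]
On the right we use that, by \eqref{eq:psi},
\[
\int_{\Lambda_0}^\infty\Lambda^j|\Psi_\ell|\mathbf 1_{\{|\bG|>\Lambda\}}\,\mathrm d\Lambda\le c\,\delta^{1/2}\big(|\bG|+\cM Q\big)^{j+1},\qquad j=1,2 .
\]
The function $Z=|\bG|+\cM Q$ satisfies $\|Z\|_3^3\le c\,\cN$ and $\|Z\|_4^4\le c\,\cD$. Moreover, $\|\dot\bG\|_2^2\le c\,\cD+C\|\nabla\bv\|_2^2$ by \eqref{eq:dot}. With H\"older's inequality and \eqref{eq:energy} we conclude that
\begin{equation}\label{eq:almost}
\begin{aligned}
\int_0^t\|\bG\|_4^4\dt'&\le C+c\,\delta^{1/2}\Big(\cN(t)+\int_0^t\cD\dt'\Big)\\
&\quad+\int_0^t\big(C+c\,m^{r_*}\big)\cN\dt'+c\int_0^t\!\!\int\cC|\bG|^3\dx\dt' .
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: The commutator.}
Let $b=(|\bv|-m)_+$. We split $\bv=\bv^\flat+\bv^\sharp$ with $|\bv^\flat|=\min\{|\bv|,m\}$ and $|\bv^\sharp|=b$. Put $\widehat\rho=\rho\min\{|\bv|,1\}$. As $m\ge1$, we have $|\rho\bv^\flat|\le m\widehat\rho$ and $|\rho\bv^\sharp|\le b\widehat\rho$.

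Where $p\le2\bar p+1$ we have $\widehat\rho^{4\gamma}\le C\rho|\bv|^2$, and elsewhere $\widehat\rho^{4\gamma}\le16|Q|^4$. By \eqref{eq:energy},
\[
\|\widehat\rho\|_{4\gamma}\le c\,\widehat\cD^{\frac1{4\gamma}},\qquad\text{where }\widehat\cD:=\cD+C .
\]
Since $|\nabla b|\le|\nabla\bv|$ and $(r_*-1)\,3/s_*=1$, the Gagliardo--Nirenberg inequality gives
\[
\|b\|_{4r_*}\le c\,\|b\|_{s_*}^{1-1/r_*}\|\nabla\bv\|_4^{1/r_*}\le c\,\eps^{1/2}\widehat\cD^{\frac1{4r_*}}.
\]
Inserting the splitting of $\bv$ in \eqref{eq:comm}, we get $\cC\le\cC^0+\cC^1+\cC^2$, where $\cC^j$ collects the terms with $j$ factors $\bv^\sharp$. Define $k_j\in[4,\infty)$ by
\[
\frac4{k_j}=\frac1\gamma+\frac j{r_*}=1-\frac{2-j}{r_*}.
\]
H\"older's inequality, the boundedness of $\mathcal T$, and interpolation between $L^3$ and $L^4$ yield
\[
\|\cC^j\|_{k_j}\le c\,m^{2-j}\eps^{j/2}\widehat\cD^{1/k_j},\qquad\big\||\bG|^3\big\|_{k_j'}\le c\,\cN^{1-4/k_j}\cD^{3/k_j}.
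\]
Therefore, by Young's inequality and $\eps\le\delta$,
\[
\int\cC|\bG|^3\dx\le c\sum_{j=0}^2\eps^{j/2}\big(m^{r_*}\cN\big)^{\frac{2-j}{r_*}}\widehat\cD^{1-\frac{2-j}{r_*}}\le c\,\delta\widehat\cD+c(\delta)m^{r_*}\cN .
\]
Inserting this in \eqref{eq:almost} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
Fix $\delta\le\delta_0$ so small that, when Lemma \ref{lem:flux} is inserted in Lemma \ref{lem:hoff}, the coefficient of $\cN(t)+\int_0^t\cD$ on the right is at most $\frac12$. This choice depends only on $\gamma,\mu,\lambda$. Let $\eps_0$ be the corresponding constant from Lemma \ref{lem:step}.

Under $(\mathrm S_{\eps_0})$, Proposition \ref{prop:morrey} provides \eqref{eq:morrey}. The two lemmas then give
\[
\cN(t)+\int_0^t\cD\dt'\le C+\int_0^t\big(C+c_0m^{r_*}\big)\cN\dt' .
\]
Gr\"onwall's lemma yields \eqref{eq:acc}.
\end{proof}

\subsection{Higher order estimates}

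\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that each of the three conditions implies
\begin{equation}\label{eq:bounded}
\operatorname*{ess\,sup}_{t<T}\cN(t)+\int_0^T\cD\dt<\infty .
\end{equation}
We then bound the density and the norms in Proposition \ref{prop:local}.

\medskip\noindent\textbf{Step 1: Conditions \ref{A1} and \ref{A2}.}
For $s_*\le s<\infty$ and $m>0$ we have
\begin{equation}\label{eq:cheb}
\big\|(|\bv|-m)_+\big\|_{s_*}^{s_*}\le m^{s_*-s}\|\bv\|_s^s .
\end{equation}
Assume \ref{A1}. Then $s>s_*$, and after lowering $r$ we may assume that $r=r_*s/(s-s_*)$, with $r=r_*$ if $s=\infty$. Set
\[
m=1+\big(\eps_0^{-s_*}\|\bv\|_s^s\big)^{\frac1{s-s_*}}\quad\text{if }s<\infty,\qquad m=1+\|\bv\|_\infty\quad\text{if }s=\infty .
\]
Then $m\in L^{r_*}(0,T)$, and the first bound in $(\mathrm S_{\eps_0})$ holds by \eqref{eq:cheb}. Under \ref{A2} the same is true for a large constant $m$, because $\bv([0,T])$ is compact in $L^{s_*}$.

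In both cases $\int_Jm^2\dt\le|J|^{1/\gamma}\|m\|_{L^{r_*}(J)}^2$. So the second bound in $(\mathrm S_{\eps_0})$ holds for small $\tau_0$, and Theorem \ref{thm:acc} gives \eqref{eq:bounded}.

\medskip\noindent\textbf{Step 2: Condition \ref{A3}.}
Choose $\eps_*$ such that $3\gamma\eps_*^2\le\eps_0^2$ and $c_0(2\eps_*)^{r_*}\le1/(2r_*)$. Let $m=1+\eps_*(T-t)^{-1/r_*}$ for $t$ close to $T$, and $m=1+\|\bv\|_\infty$ for earlier times. By \eqref{eq:cheb}, or trivially if $s=\infty$, we have $\|(|\bv|-m)_+\|_{s_*}\le\eps_*$. For intervals $J$ close to $T$,
\[
\int_Jm^2\dt\le2|J|+2\gamma\eps_*^2|J|^{1/\gamma}\le\eps_0^2|J|^{1/\gamma}.
\]
Hence $(\mathrm S_{\eps_0})$ holds, and \eqref{eq:acc} gives $\|\nabla\bv(t)\|_3^3\le C(T-t)^{-1/(2r_*)}$. By the Gagliardo--Nirenberg and Sobolev inequalities,
\[
\|\bv\|_{12r_*}^{2r_*}\le c\,\|\bv\|_6\|\nabla\bv\|_3^{2r_*-1}\le C\|\nabla\bv\|_2(T-t)^{-1/3}.
\]
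The right-hand side is integrable by \eqref{eq:energy}. Since $s_*<3r_*$, condition \ref{A1} holds with the pair $(2r_*,12r_*)$. Step 1 now gives \eqref{eq:bounded}.

\medskip\noindent\textbf{Step 3: The density is bounded.}
Let $g=\|\nabla\dot\bv\|_2$, which belongs to $L^2(0,T)$ by \eqref{eq:bounded}. For $t_1<T$ let $R=\sup_{[0,t_1]\times\R^3}\rho$. By \eqref{eq:CZ}, \eqref{eq:bounded} and Sobolev's inequality, on $(0,t_1)$ and for every $\eta>0$,
\begin{equation}\label{eq:Ginf}
\|\bG\|_\infty\le c\,\|\bG\|_3^{1/3}\|\rho\dot\bv\|_6^{2/3}\le CR^{2/3}g^{2/3}\le\eta g^2+C(\eta)R .
\end{equation}
Fix $\eta$ such that $\eta\int_0^Tg^2\dt\le\frac\nu2\log\frac32$.

Suppose that $R>2\|\rho_0\|_\infty$. Since $\nabla\bv\in L^1(0,t_1;L^\infty)$, particle paths are well defined. There are a path and a time interval $J$ on which $\rho\ge R/2$ and $\rho$ increases from $R/2$ to at least $3R/4$. Along this path $\nu(\log\rho)^{\displaystyle\cdot}=\bar p-p-\fF$. Therefore
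\[
\nu\log\tfrac32\le\tfrac\nu2\log\tfrac32+|J|\big(\bar p+CR-(R/2)^\gamma\big).
\]
It follows that $(R/2)^\gamma\le\bar p+CR$. As $\gamma>1$, this bounds $R$ independently of $t_1$.

\medskip\noindent\textbf{Step 4: Continuation.}
With the density bounded, we can argue as in \cite{HLX,SWZ}. By \eqref{eq:dot},
\[
\ddt\|\nabla\bv\|_2^2\le\|\nabla\bv\|_2^2+g^2+c\,\cN,
\]
so $\|\nabla\bv\|_2\le C$. Let $y=\mathrm e+\|\nabla\rho\|_2+\|\nabla\rho\|_q$. For $k\in\{2,q\}$, the estimate for the Lam\'e system and \eqref{eq:Ginf} give
\[
\|\nabla^2\bv\|_k\le C\big(\|\rho\dot\bv\|_k+\|\nabla\rho\|_k\big)\le C(g+y),\qquad\|\Div\bv\|_\infty+\|\curl\bv\|_\infty\le C(1+g).
\]
We combine these bounds with the logarithmic inequality of Beale--Kato--Majda type \cite{BKM,HLX},
\[
\|\nabla\bv\|_\infty\le C\big(\|\Div\bv\|_\infty+\|\curl\bv\|_\infty\big)\log\big(\mathrm e+\|\nabla^2\bv\|_q\big)+C\|\nabla\bv\|_2+C .
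\]
The differentiated continuity equation then yields
\[
y'\le C\|\nabla\bv\|_\infty\,y+C\big(\|\nabla^2\bv\|_2+\|\nabla^2\bv\|_q\big)\le C(1+g^2)\,y\log y .
\]
Hence $y\le C$. Consequently $\|\nabla^2\bv\|_2\le C(\cN^{1/2}+y)\le C$. Also $\|\rho-\bar\rho\|_2\le C$, by \eqref{eq:energy} if $\bar\rho>0$ and by conservation of mass if $\bar\rho=0$.

For a.e.\ $t<T$, the pair $(\rho,\bv)(t)$ thus satisfies \eqref{eq:data} with $\mathbf g=\rho^{1/2}\dot\bv(t)$, and all norms in Proposition \ref{prop:local} are bounded independently of $t$. Restarting at such a time sufficiently close to $T$ extends the solution beyond $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{BMSS} D. Breit, P.~R. Mensah, S. Schwarzacher, P. Su, Ladyzhenskaya--Prodi--Serrin condition for fluid-structure interaction systems, arXiv:2307.12273.

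\bibitem{BN} D. Breit, P.~M. Ngougoue Ngougoue, Well-posedness and regularity in thermodynamics of compressible fluid-structure interactions, arXiv:2607.04752.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CCK} Y. Cho, H.~J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.

\bibitem{CK} Y. Cho, H. Kim, On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities, Manuscripta Math. 120 (2006), 91--129.

\bibitem{CY} H.~J. Choe, M. Yang, Blow up criteria for the compressible Navier--Stokes equations, Contemp. Math. 710, Amer. Math. Soc., 2018.

\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003), 211--250.

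\bibitem{FJN} E. Feireisl, B.~J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system, J. Math. Fluid Mech. 14 (2012), 717--730.

\bibitem{FNS} E. Feireisl, A. Novotn\'y, Y. Sun, Suitable weak solutions to the Navier--Stokes equations of compressible viscous fluids, Indiana Univ. Math. J. 60 (2011), 611--631.

\bibitem{FWZ} E. Feireisl, H. Wen, C. Zhu, On Nash's conjecture for models of viscous, compressible, and heat conducting fluids, Math. Ann. 390 (2024).

\bibitem{He} L.~I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{HLX0} X. Huang, J. Li, Z. Xin, Blowup criterion for viscous barotropic flows with vacuum states, Comm. Math. Phys. 301 (2011), 23--35.

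\bibitem{HLX} X. Huang, J. Li, Z. Xin, Serrin-type criterion for the three-dimensional viscous compressible flows, SIAM J. Math. Anal. 43 (2011), 1872--1886.

\bibitem{La} O.~A. Ladyzhenskaya, On the uniqueness and smoothness of generalized solutions of the Navier--Stokes equations, Zap. Nauchn. Sem. LOMI 5 (1967), 169--185.

\bibitem{Led} M. Ledoux, On improved Sobolev embedding theorems, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LX} Z. Lei, Z. Xin, On scaling invariance and type-I singularities for the compressible Navier--Stokes equations, Sci. China Math. 62 (2019), 2271--2286.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{LYZ} Y. Li, J. Yin, H. Zheng, Blow-up criteria for the three-dimensional compressible Navier--Stokes/Cahn--Hilliard system with vacuum, arXiv:2612.05584.

\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models, Oxford University Press, 1998.

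\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: singularity formation, Ann. of Math. 196 (2022), 779--889.

\bibitem{MN} P.~M. Ngougoue Ngougoue, P.~R. Mensah, Blow-up criteria and weak--strong uniqueness for compressible fluid--viscoelastic shell interactions, arXiv:2605.04314.

\bibitem{Pr} G. Prodi, Un teorema di unicit\`a per le equazioni di Navier--Stokes, Ann. Mat. Pura Appl. 48 (1959), 173--182.

\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 9 (1962), 187--195.

\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.

\bibitem{WZ} H. Wen, C. Zhu, Blow-up criterions of strong solutions to 3D compressible Navier--Stokes equations with vacuum, Adv. Math. 248 (2013), 534--572.

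\end{thebibliography}

\end{document}
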